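# The canonical local Langlands correspondence for inner forms of SLₙ in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubert, Baum, Plymen and Solleveld constructed a local Langlands correspondence for the inner forms of $\mathrm{SL}_n(F)$. It requires an arbitrary choice in every L-packet. We remove these choices and prove the endoscopic character identities with exact constants. The results hold for all $n$, all inner forms and all non-archimedean local fields $F$, including those whose characteristic divides $n$.

## 1. Introduction

Let $A=\mathrm M_m(D)$ be a central simple algebra of degree $n$ over a non-archimedean local field $F$. Put $G=A^\times$ and $G^\sharp=\ker \mathrm{Nrd}$.

### 1.1. Previous results

The main theorem of [ABPS] is a bijection between enhanced Langlands parameters and the irreducible representations of the groups $G^\sharp$. In each packet it is determined only up to a character of the component group, and no character identities are asserted. The refined conjecture of Kaletha [Ka], extended to positive characteristic by Dillery [Di], predicts more. One normalization of the transfer factors should fix the bijection in all packets at once, through exact character identities.

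The strongest earlier results known to me are these.

- For **split** $G$, Whittaker models give a canonical parametrization of the tempered packets of [GK]. The character identities are those of automorphic induction [HH, HL1, HI, FL], proved in positive characteristic in [HL2].
- For inner forms in **characteristic zero**, Hiraga and Saito [HS], generalizing [LL], prove character identities up to unspecified constants. Their parametrization has the same ambiguity in each packet; see also [CL].
- Exact identities for regular supercuspidal packets, in large residual characteristic, are proved in [FKS].

### 1.2. Notation

Let $F_s$ be a separable closure, $\Gamma_F=\mathrm{Gal}(F_s/F)$, $L_F=W_F\times\mathrm{SL}_2(\mathbb C)$ and $\mathbf e(x)=e^{2\pi ix}$. The reciprocity map $\mathrm{rec}$ sends uniformizers to arithmetic Frobenius elements. Let $\Omega$ be the group of characters of $F^\times$ of order dividing $n$. We also regard these as characters of $\Gamma_F$ and, through $\mathrm{Nrd}$, of $G$. Put $\mathrm{sgn}(G)=(-1)^{n-m}$, and define $\chi_G:\mu_n\to\mathbb C^\times$ by $\chi_G(\mathbf e(1/n))=\mathbf e(\operatorname{inv}A)$.

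A parameter $\phi:L_F\to \mathrm{GL}(V)$, with $\dim V=n$, is *relevant* if $n/m$ divides the dimension of each irreducible summand. It then defines a standard module $\tilde\pi_\phi$ of $G$, with Langlands quotient $\pi_\phi$. Put
$$C_\phi=\{s\in \mathrm{SL}(V): s\phi s^{-1}=\omega_s\phi\text{ for some }\omega_s\in\Omega\},\qquad \mathcal S_\phi=\pi_0(C_\phi).$$
This is the S-group that [ABPS] attach to the projectivization $\phi^\sharp$. The kernel of $\mathcal S_\phi\to\Omega$ is the image of $\mu_n$.

An *$\omega$-operator* on a representation $\pi$ is an invertible $J$ with $J\pi(g)J^{-1}=\omega(g)\pi(g)$. Let $\Theta_J$ be $|D_G|^{1/2}$ times the function representing $f\mapsto\operatorname{tr}(\pi(f)J)$, where $D_G$ is the Weyl discriminant.

Call $g\in G$ *regular* if its set $R_g$ of eigenvalues has $n$ elements. A *labelling of $g$ of type $\omega$* is a map $\lambda:R_g\to\mathbb C^\times$ such that
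$$\lambda(\sigma x)=\omega(\sigma)\lambda(x)\quad(\sigma\in\Gamma_F),\qquad \prod_x\lambda(x)=1 .$$
Section 2 defines a set of *normalizations* $\nu$, on which $G/F^\times G^\sharp$ acts simply transitively, and explicit transfer factors $\Delta^\nu(g,\lambda)$.

Let $\varphi$ be a $d$-dimensional parameter over a finite extension $E\subset F_s$. For a $\Gamma_E$-stable set $Q\subset F_s^\times$ of size $d$, let $\vartheta_\varphi(Q)$ be the value of $\Theta_{\rm id}$, for the standard module of $\mathrm{GL}_d(E)$ attached to $\varphi$, at an element with eigenvalues $Q$.

Let $s\in C_\phi$ be semisimple, and let $E/F$ be the cyclic extension cut out by $\omega_s$, of degree $a$. The eigenspaces $V_z$ of $s$ are parameters over $E$. Define
$$\Phi^\nu_s(g)=\sum_\lambda\Delta^\nu(g,\lambda)\prod_{z\in\mathbb C^\times/\mu_a}\vartheta_{V_z}\big(\lambda^{-1}(z)\big).\tag{1}$$
The sum is over labellings of type $\omega_s$ with $|\lambda^{-1}(z)|=\dim V_z$ for all $z$. By Galois conjugation, the product is independent of the representatives $z$. This is the transfer to $G$ of a character of the endoscopic group $\prod_z\mathrm{GL}_{\dim V_z}(E)$.

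Finally, fix a nontrivial additive character $\psi$ of $F$. Let $c_n(\omega)=c_n(\omega,\psi)$ be the Whittaker constant of the split group, defined by (4) below. It depends on neither $A$ nor $\phi$.

### 1.3. New results

**Theorem A.** *Fix a normalization $\nu$. For every relevant $\phi$ there is a unique homomorphism $I:\mathcal S_\phi\to\mathrm{GL}(\tilde\pi_\phi)$ such that $I(s)$ is an $\omega_s$-operator and*
$$\Theta_{I(s)}(g)=\mathrm{sgn}(G)\,c_n(\omega_s)\,\Phi^\nu_s(g)$$
*for all semisimple $s\in C_\phi$ and all regular $g\in G$. The group $\mu_n$ acts through $\chi_G$.*

The action descends to $\pi_\phi$. For $\varrho\in\mathrm{Irr}(\mathcal S_\phi)$ with $\mu_n$ acting by $\chi_G$, put $\pi(\phi^\sharp,\varrho)=\mathrm{Hom}_{\mathcal S_\phi}(\varrho,\pi_\phi)$.

**Theorem B.**

1. *The map $(\phi^\sharp,\varrho)\mapsto\pi(\phi^\sharp,\varrho)$ is a bijection from the conjugacy classes of such pairs onto $\mathrm{Irr}(G^\sharp)$. As $A$ varies, it is a correspondence as in [ABPS, Theorem 1.2].*
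2. *For tempered $\phi$, semisimple $s\in C_\phi$ and regular $g\in G^\sharp$,*
$$\sum_\varrho\operatorname{tr}\varrho(s)\cdot\operatorname{tr}\pi(\phi^\sharp,\varrho)(g)=\mathrm{sgn}(G)\,c_n(\omega_s)\,|D_G(g)|^{-1/2}\,\Phi_s^\nu(g).$$
*These identities determine each tempered $\pi(\phi^\sharp,\varrho)$.*
3. *Changing $\nu$ conjugates the entire correspondence by a single element of $G$.*
4. *No other normalization is possible. If Theorem A holds for all $\phi$ after the factors of each type $\omega$ are multiplied by a scalar $f(\omega)$, then the new factors are $\Delta^{\nu'}$ for a normalization $\nu'$.*

Two pairs $(A,\nu)$ with the same degree and Hasse invariant are isomorphic, uniquely up to conjugation by $G^\sharp$. So, given $\psi$, the correspondence is canonical. To my knowledge, for non-split $G$ the canonicity and the exact constants are new in this generality even over $p$-adic fields. In positive characteristic the identities are new even up to constants. The archimedean correspondence in [ABPS] is already canonical and is not discussed here.

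The main difficulty is to show that the operators fixed by the character identities multiply correctly. A global argument reduces this, over $p$-adic fields, to one computation with a tame Heisenberg parameter. Close fields then give positive characteristic.

Reducing globally to a computable case is a standard strategy [HH, HS, AKMS]. Our transfer factors follow the Kottwitz–Kaletha pattern, written with cochains as in the Cassels–Tate pairing. Section 7 adapts an argument of Howe [Ho] to families of close fields of the kind used in [LH, BI].

## 2. Transfer factors

Cochains of $\Gamma_F$ are locally constant, and cochain groups are written additively. A *splitting* of $A$ consists of:

- an $F_s$-space $\mathcal V$ with $A\otimes F_s=\mathrm{End}(\mathcal V)$;
- a volume form $\det$ on $\mathcal V$;
- $\sigma$-semilinear bijections $\rho_\sigma$ commuting with $A$, whose matrices are locally constant in $\sigma$.

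Define $F_s^\times$-valued cochains $u,b$ by
$$\rho_\sigma\rho_\tau=u(\sigma,\tau)\rho_{\sigma\tau},\qquad \det\circ\rho_\sigma=b_\sigma\cdot\sigma\circ\det .$$
Then $\partial b=nu$. Also $\operatorname{inv}u=-\operatorname{inv}A$, because $A$ is the commutant of the crossed product defined by $u$.

Let $\mathcal E$ be the group of pairs $\varepsilon=(w,e)\in C^1(\tfrac1n\mathbb Z)\times C^2(F_s^\times)$ such that $\omega=\mathbf e(w)$ is a character and
$$\partial e=u\cup nw-b\cup\partial w.$$
We call $\omega$ the *type* of $\varepsilon$. The right side is a cocycle and $H^3(\Gamma_F,F_s^\times)=0$, so the type map $\mathcal E\to\Omega$ is onto.

Let $g$ be regular. Choose a sum of eigenvectors $\xi=\sum_{x\in R_g}\xi_x$ with $\det(\xi,g\xi,\dots,g^{n-1}\xi)=1$. Define $t\in C^1((F_s^\times)^{R_g})$ by $\rho_\sigma\xi_x=t_\sigma(\sigma x)\xi_{\sigma x}$. Then $\partial t=u$ and $\prod_xt_\sigma(x)=b_\sigma$.

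Write a labelling of type $\omega$ as $\lambda=\mathbf e(\ell)$, with $\ell\in\mathbb C^{R_g}$ of sum zero. Then $\beta=\partial\ell+w$ lies in $C^1(\mathbb Z^{R_g})$. Its coordinates sum to $nw$, and $\partial\beta=\partial w$. The cup product
$$(t\cup\beta)(\sigma,\tau)=\prod_x t_\sigma(\sigma x)^{\beta_\tau(x)}$$
therefore has coboundary $\partial e$. Set
$$\Delta_\varepsilon(g,\lambda)=\mathbf e\big(\operatorname{inv}(t\cup\beta-e)\big).$$

**Lemma 1.**

(a) *This is independent of $\ell$ and $\xi$. If one uses $\xi$ with $\det(\xi,\dots,g^{n-1}\xi)=\delta\in F^\times$, the right side must be multiplied by $\omega(\delta)$.*

(b) *It is multiplicative in $(\varepsilon,\lambda)$ and locally constant in $\lambda$. For $h\in G$ and $z\in\mu_n$,*
$$\Delta_\varepsilon(hgh^{-1},z\lambda)=\omega(h)\chi_G(z)\Delta_\varepsilon(g,\lambda).$$

(c) *A change of splitting induces an isomorphism of the groups $\mathcal E$ preserving types and the factors $\Delta_\varepsilon$.*

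(d) *Let $\prod A_i^\times$ be a Levi subgroup, with splittings chosen so that $\mathcal V=\bigoplus\mathcal V_i$ and $\det=\bigwedge\det_i$. Let $\varepsilon_i=(w,e_i)$ and $\varepsilon=(w,\sum e_i)$. For regular $g=(g_i)$ and labellings $\lambda_i$ of type $\omega$,*
$$\Delta_\varepsilon(g,\sqcup\lambda_i)=\prod_i\Delta_{\varepsilon_i}(g_i,\lambda_i).$$

*Proof.* Modulo coboundaries, for $k\in\mathbb Z^{R_g}$ and $y\in(F_s^\times)^{R_g}$,
$$t\cup\partial k\equiv\Big(\sum_x k(x)\Big)u,\qquad \partial y\cup\beta\equiv-\Big(\prod_x y(x)\Big)\cup\partial w.\tag{2}$$
Replacing $\xi$ by $y\xi$ adds $\partial y$ to $t$. Since $\mathbf e(\operatorname{inv}(\delta\cup\partial w))=\omega(\delta)$, this gives (a).

The first two claims of (b) hold because $\beta$ is additive and integral. For $hgh^{-1}$ use the vector $h\xi$, which gives the same $t$ and $\delta=\mathrm{Nrd}\,h$. To multiply $\lambda$ by $\mathbf e(1/n)$, replace $\ell$ by $\ell+1/n-k$, where $k$ is the indicator function of one eigenvalue. By (2), this adds $-\operatorname{inv}u=\operatorname{inv}A$.

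For (c), replace $(\rho_\sigma,\det)$ by $(\alpha_\sigma\rho_\sigma,\delta\det)$ with $\alpha_\sigma,\delta\in F_s^\times$. By (2), this adds $\alpha\cup nw+\delta\cup\partial w$ to $t\cup\beta$, modulo coboundaries. Add the same cochain to $e$.

For (d), use $\xi=\sum\xi_i$. By Vandermonde's formula, $\delta=\prod_{i<j}N_{F[g_j]/F}P_i(g_j)$, where $P_i$ is the reduced characteristic polynomial of $g_i$. Each $F[g_j]$ contains the field cut out by $\omega$, so $\omega(\delta)=1$. ∎

If $\varepsilon$ has trivial type, then $\Delta_\varepsilon(g,1)=\mathbf e(\operatorname{inv}(b\cup w-e))$ is independent of $g$. A **normalization** is an extension $\nu$ of this character of $\ker(\mathcal E\to\Omega)$ to $\mathcal E$. Then
$$\Delta^\nu(g,\lambda)=\nu(\varepsilon)^{-1}\Delta_\varepsilon(g,\lambda)$$
is independent of $\varepsilon$. Normalizations exist because $\mathbb C^\times$ is divisible. They form a torsor under $\mathrm{Hom}(\Omega,\mathbb C^\times)=F^\times/F^{\times n}=G/F^\times G^\sharp$.

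For $A=\mathrm M_n(F)$, take $\rho_\sigma=\sigma$ and trivial $e$. This gives the *standard* normalization:
$$\Delta^{\rm st}(g,\lambda)=\omega(\delta(g)),\qquad \delta(g)=\det(\xi,g\xi,\dots,g^{n-1}\xi),\quad \xi\in F^n\text{ cyclic}.$$

*Comparison with [Ka] (not used below).* In characteristic zero, a rigid inner twist of $\mathrm{SL}_n$ gives a splitting with $b=1$. The cochain $t$ then comes from Kaletha's invariant of $g$ relative to its companion matrix. Let $T_j$ be the centralizer of $g_j$ in $G^\sharp$. If $\sum\varepsilon_j=0$, then $\prod_j\Delta_{\varepsilon_j}(g_j,\lambda_j)$ is the ordinary Tate–Nakayama pairing for $(\prod T_j)/\mu_n$. By functoriality, so is the corresponding product of Kaletha's pairings. Hence, with matching sign conventions, his pairing is one of our $\Delta^\nu$.

## 3. Results quoted from the literature

We use the local Langlands correspondence for $G$, class field theory, and the following facts.

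**(Q1) Characters.** Twisted characters are locally integrable, and locally constant on the regular set, in every characteristic [Le]. An $\omega$-operator on $\tilde\pi_\phi$ is unique up to a scalar. Its twisted character is nonzero, since $\pi_\phi$ occurs exactly once in $\tilde\pi_\phi$. The Jacquet–Langlands relation reads $\Theta_{\rm id}(g)=\mathrm{sgn}(G)\vartheta_\phi(R_g)$.

An $\omega$-operator $J$ for a Levi subgroup $M$ induces one for $G$, by $(\operatorname{Ind}J)f(y)=\omega(y)^{-1}Jf(y)$. The induced character formula is
$$\Theta_{\operatorname{Ind}J}(g)=\sum\omega(y)^{-1}\Theta_J(ygy^{-1}),\tag{3}$$
summed over the $M$-conjugacy classes of conjugates $ygy^{-1}\in M$. In particular,
$$\vartheta_{\varphi\oplus\varphi'}(Q)=\sum_{Q=Q_1\sqcup Q_2}\vartheta_\varphi(Q_1)\vartheta_{\varphi'}(Q_2).$$

**(Q2) Automorphic induction for the split group** [HH, HL1, HI, HT]. Let $F$ be $p$-adic, let $\omega\in\Omega$ cut out $E$ of degree $a$, and let $\varphi$ be the parameter of a unitary generic representation of $\mathrm{GL}_{n/a}(E)$. Let $J$ be the $\omega$-operator on the representation $\pi_{\operatorname{Ind}\varphi}$ of $\mathrm{GL}_n(F)$ that fixes the standard $\psi$-Whittaker functional. Then
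$$\Theta_J(g)=c_n(\omega,\psi)\,\omega(\delta(g))\sum_Q\vartheta_\varphi(Q),\tag{4}$$
with a nonzero constant independent of $\varphi$. Here $Q$ runs over the $\Gamma_E$-stable subsets of $R_g$ whose $a$ translates partition $R_g$.

These references write the transfer factor using the product of the resultants of the conjugates of the characteristic polynomial of $h\in\mathrm{GL}_{n/a}(E)$. By Vandermonde's formula, $\delta(h)$ is that product times a constant and a norm from $E$. This gives the form (4).

For unramified $\omega$, the fundamental lemma for spherical Hecke algebras holds with the factor $\omega(\delta(g))$, also when $E$ is a cyclic étale algebra [Wa, HH]. If $\psi$ has conductor $\mathfrak o_F$, the spherical Whittaker function is nonzero at $1$, so $J$ fixes the spherical vector. This gives the first formula below. Conjugating by a diagonal matrix gives the second, for every $\omega$:
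$$\begin{aligned}&c_n(\omega,\psi)=1\quad(\omega\text{ unramified},\ \psi\text{ of conductor }\mathfrak o_F),\\ &c_n(\omega,\psi(y\,\cdot))=\omega(y)^{n(n-1)/2}c_n(\omega,\psi).\end{aligned}\tag{5}$$

**(Q3) Level zero** [SZ, BH]. Let $A$ be a division algebra and $F_1\subset A$ an unramified extension of degree $n$. Let $\phi_0$ be an irreducible tame representation of $W_F$ of dimension $n/r$, and let $\mathrm{Sp}_r$ be the $r$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$. Then $\pi_{\phi_0\otimes\mathrm{Sp}_r}$ is trivial on $1+\mathfrak p_A$, and its restriction to $\mathfrak o_{F_1}^\times$ is $\phi_0\circ\mathrm{rec}_{F_1}$.

**(Q4) Number fields.**

- Cyclic base change and automorphic induction preserve the class of representations induced from unitary cuspidal ones. On all local parameters they are restriction and induction [AC, He, HT].
- The global Jacquet–Langlands correspondence and multiplicity one hold for inner forms split at infinity. A cuspidal representation with relevant local parameters transfers, with the same local parameters [B2].
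- Finitely many discrete series representations of $\mathrm{GL}_r$ at finite places are, up to unramified twists, components of a unitary cuspidal representation [Cl; AC, Chapter 1].

We also use Tate's theorems $H^2(\Gamma_K,\mathbb C^\times)=0=H^3(\Gamma_K,K_s^\times)$, for local and global $K$.

**(Q5) Close fields** [De; B1; ABPS, Theorem 1.3]. Fix a congruence level. For sufficiently close fields, the Cartan decomposition identifies the Hecke algebras of that level for the groups $G$ with equal Hasse invariant. The resulting bijection of representations agrees with Deligne's bijection of parameters.

## 4. Reduction to Heisenberg groups

Define $\Phi_{s,\varepsilon}$ by (1), using $\Delta_\varepsilon$ with $\varepsilon$ of type $\omega_s$. If it exists, let $I(s,\varepsilon)$ be the $\omega_s$-operator on $\tilde\pi_\phi$ with
$$\Theta_{I(s,\varepsilon)}=\mathrm{sgn}(G)c_n(\omega_s)\Phi_{s,\varepsilon}.\tag{6}$$
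It is unique by (Q1), and it is unchanged when $\phi$ is twisted by a character. We have $I(1,0)=\mathrm{id}$ and $I(zs,\varepsilon)=\chi_G(z)I(s,\varepsilon)$.

To prove Theorem A, we must show that these operators exist, depend on $s$ only through $\mathcal S_\phi$, and are multiplicative in $(s,\varepsilon)$. Then $I(s)=\nu(\varepsilon)^{-1}I(s,\varepsilon)$ is the required homomorphism.

Suppose that $G$ is split and that (4) holds for $\varphi=\bigoplus_{z\in\mathbb C^\times/\mu_a}V_z$. By (3), $I(s,\varepsilon)$ is $\nu^{\rm st}(\varepsilon)$ times the operator fixing the Whittaker functional. *So in this case the operators exist and are multiplicative.*

**Lemma 2.** *For semisimple $s$, the function $\Phi_{s,\varepsilon}$ depends only on $\varepsilon$ and the class of $s$ in $\mathcal S_\phi$.*

*Proof.* Let $T$ be a maximal torus of the centralizer of $s$ in the reductive group $C_\phi^\circ$. Every semisimple element of $sC_\phi^\circ$ is $C_\phi^\circ$-conjugate to some $sy$ with $y\in T$, and conjugation does not change (1).

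Decompose $V=\bigoplus V^i$ into weight spaces for $T$, with $y$ acting by $y_i$ on $V^i$. By (3),
$$\Phi_{sy,\varepsilon}(g)=\sum_{R_g=\sqcup R^i}\ \sum_\lambda\Delta_\varepsilon(g,y\lambda)\prod_{i,z}\vartheta_{V^i_z}(R^i\cap\lambda^{-1}(z)).$$
Here the $R^i$ are Galois-stable, and $y\lambda$ equals $y_i\lambda$ on $R^i$. The index set does not depend on $y$. Each term is locally constant in $y$ by Lemma 1(b), and hence constant. ∎

Let $\Sigma$ be a central extension of a finite abelian group $X$ by $\mathbb C^\times$. A **$\Sigma$-parameter** is a parameter $\phi$ together with an embedding $\Sigma\subset\mathrm{GL}(V)$, equal to the identity on $\mathbb C^\times$, such that:

- $s\phi s^{-1}=\omega_s\phi$ for each $s\in\Sigma$, with $\omega_s\in\Omega$;
- $V$ is irreducible under $\Sigma$ and $L_F$ together.

The irreducible summands of $\phi$ are then finite-order twists of one another, so a twist of $\phi$ is tempered. If $I(s,\varepsilon)$ exists for all $s\in\Sigma\cap\mathrm{SL}(V)$, define $\kappa$ by
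$$I(s,\varepsilon)I(s',\varepsilon')=\kappa(s,s')\,I(ss',\varepsilon+\varepsilon').$$
By Lemma 1 and (5), $\kappa$ is a 2-cocycle on $X$. It is independent of $\varepsilon$, $\varepsilon'$, $\psi$ and the splitting.

**Proposition 3.** *For a relevant $\Sigma$-parameter with $X$ generated by two elements, the operators exist and $\kappa=1$.*

**Lemma 4.** *Over a given field $F$, Proposition 3 and formula (4) for tempered $\varphi$, in all degrees, imply Theorem A.*

*Proof.* Suppose $\phi\cong\omega\phi\cong\omega'\phi$. Write $\phi=\bigoplus\phi_i$, where each $\phi_i$ is the multiplicity-free sum of one $\langle\omega,\omega'\rangle$-orbit $O_i$ of irreducible parameters. Put $n_i=\dim\phi_i$. Choose $s_i,s_i'\in C_{\phi_i}$ above $\omega,\omega'$.

Their commutator lies in the torus $(\mathbb C^\times)^{O_i}$ centralizing $\phi_i$. By multiplying $s_i$ and $s_i'$ by elements of this torus, we can change the commutator by arbitrary elements $y/s_i(y)$ and $y/s_i'(y)$. Since the action on $O_i$ is transitive, these generate the subtorus where the product of the coordinates is $1$. So we can make the commutator scalar, and then rescale $s_i,s_i'$ to determinant $1$.

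By Schur's lemma their $n_i$-th powers are scalar. Thus $\phi_i$ is a $\Sigma_i$-parameter for $\Sigma_i=\langle\mathbb C^\times,s_i,s_i'\rangle$.

Put $s=\bigoplus s_i$ and $s'=\bigoplus s'_i$. With the blocks suitably ordered, $\tilde\pi_\phi$ is induced from $\bigotimes\pi_{\phi_i}$. By (3) and Lemma 1(d), $I(s,\varepsilon)$ exists and
$$I(s,\varepsilon)=\frac{c_n(\omega)}{\prod_i c_{n_i}(\omega)}\operatorname{Ind}\Big(\bigotimes_i I(s_i,\varepsilon_i)\Big).$$
The same holds for $s'$ and $ss'$.

Apply these formulas first to the split algebra, with the $\phi_i$ twisted to be tempered. There all the operators are multiplicative. Hence the displayed scalar for $\omega\omega'$ is the product of those for $\omega$ and $\omega'$.

These scalars do not depend on $A$. So Proposition 3 gives $I(s,\varepsilon)I(s',\varepsilon')=I(ss',\varepsilon+\varepsilon')$ for $A$. Every element of $\mathcal S_\phi$ above $\omega$ lies in $\mu_ns$, and likewise for $\omega'$. Lemmas 1(b) and 2 finish the proof. ∎

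We next describe $\Sigma$-parameters. Let $X_0\subset X$ be the image of the centre of $\Sigma$. There are $|X_0|$ irreducible representations of $\Sigma$ on which $\mathbb C^\times$ acts by the identity character. They have dimension $[X:X_0]^{1/2}$ and are distinguished by their central characters. Fix one of them, $Y$, and let
$$N=|X_0|\,[X:X_0]^{1/2}$$
be the dimension of their sum.

Let $K$ be a local or global field. Let $s\mapsto\omega_s$ be a homomorphism from $X$ to the characters of $\Gamma_K$, injective on $X_0$, and let $K'/K$ be cut out by $X_0$. Let $\Gamma_K$ act on $\Sigma$ by $s\mapsto\omega_s(\sigma)^{-1}s$. It permutes the above representations transitively, with stabilizer $\Gamma_{K'}$. By Tate's theorem, $Y$ extends to $\Sigma\rtimes\Gamma_{K'}$.

For a $\Sigma$-parameter over $F$, injectivity on $X_0$ follows from Schur's lemma. For any such extension of $Y$, Clifford theory gives
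$$V=\operatorname{Ind}_{F'}^F(Y\otimes U),\qquad U=\mathrm{Hom}_\Sigma(Y,V).\tag{7}$$
Here $U$ is an irreducible parameter over $F'$ of dimension $r=n/N$. In particular $N\mid n$, and the $\Sigma$-module $V$ depends only on $n$.

## 5. A product formula

**Proposition 5.** *Let $\phi_1,\dots,\phi_j$ be $n$-dimensional $\Sigma$-parameters over non-archimedean local fields $F_i$ of characteristic zero, with $\phi_1$ irreducible. Consider integers $k_i$ such that $k_1=1$, $\sum k_i\equiv0\pmod n$, and $\phi_i$ is relevant for the algebra of invariant $k_i/n$. Then the operators $I(s,\varepsilon)$ exist for each $i$, and the product $\prod_i\kappa_i$ of their cocycles is independent of the tuple $(k_i)$.*

*Proof.* **Step 1: the number field.** By Krasner's lemma, choose a number field having the $F_i$ as completions at distinct places. Let $K$ be a totally complex quadratic extension in which these places split. Choose one place $v_i$ above each.

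The exceptional set of places in the Grunwald–Wang theorem [AT, Chapter X] is stable under $\mathrm{Aut}(K)$. It is therefore either empty or not contained in $\{v_i\}$, and in both cases there is no obstruction. We obtain a homomorphism $s\mapsto\omega_s$ from $X$ to the characters of $\Gamma_K$ with the prescribed localizations. It is injective because $\phi_1$ is irreducible. Fix embeddings $K_s\to K_{v,s}$ and a global additive character.

**Step 2: automorphic representations.** Extend $Y$ to $\Sigma\rtimes\Gamma_{K'}$. The field $K'$ has a single place above each $v_i$, and (7) defines a parameter $U_i$ there. After unramified twists of the $\phi_i$, there is a unitary cuspidal representation $\Pi'$ of $\mathrm{GL}_r(\mathbb A_{K'})$ with these local parameters. We take it trivial on the central $\mathbb R_{>0}$.

For each place $v$, localize the expression $\operatorname{Ind}_{K'}^K(Y\otimes\Pi')$ by Mackey's formula:
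$$V_v=\bigoplus_{\sigma\in\Gamma_K/\Gamma_{K'}}\sigma Y\otimes U_{v,\sigma}.$$
Here $U_{v,\sigma}$ is the parameter of $\Pi'$ at the embedding $\sigma:K'\to K_{v,s}$. Both $L_{K_v}$ and $\Sigma$ act on $V_v$, and at $v_i$ we recover the $\Sigma$-parameter $\phi_i$.

Fix $s\in\Sigma$ of determinant $1$. Let $\omega=\omega_s$ cut out $E/K$, of degree $a$. Choose a maximal abelian subgroup $\Sigma'\ni s$ of $\Sigma$, and let $L\supset K'E$ be the abelian extension of $K$ that it cuts out.

The $\Sigma'$-eigenspaces in $Y$ are lines. They are permuted transitively by $\Gamma_{K'}$, with stabilizer $\Gamma_L$. Choose one, on which $\Gamma_L$ acts by $\theta$ and $s$ by $z_0$. Using base change and automorphic induction, put
$$\tau=\mathrm{AI}_{L/E}(\theta\otimes \mathrm{BC}_{L/K'}\Pi'),\qquad \Pi=\mathrm{AI}_{E/K}\tau .$$
The parameter of $\tau$ at $\sigma:E\to K_{v,s}$ is the $\omega(\sigma)z_0$-eigenspace of $s$ in $V_v$. The parameter of $\Pi_v$ is $V_v$, so $\Pi$ is independent of $s$. Both $\tau$ and $\Pi$ are cuspidal, because $V_{v_1}$ is irreducible. Nothing so far depends on $(k_i)$.

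**Step 3: the groups.** Let $A/K$ have degree $n$ and invariants $k_i/n$ at $v_i$, and be split elsewhere. It is a division algebra since $k_1=1$.

Let $d$ be the dimension of a summand of the parameter of $\tau$ at a place $v'\mid v_i$. Relevance of $\phi_i$ gives
$$d\,[E_{v'}:K_{v_i}]\,k_i/n\in\mathbb Z.$$
For $d=n/a$, this says that $E$ embeds in $A$. Let $H$ be its centralizer in $G=A^\times$. The same relation shows that $\tau$ and its Galois conjugates transfer to $H$. Also, $\Pi$ transfers to an automorphic representation $\Pi_G$ of $G$.

Choose a splitting of $A$ and a pair $\varepsilon$ of type $\omega$ over $K$, as in §2, and localize them. A $G$-regular $h\in H_v$ has a natural labelling $\lambda_h$: give $x$ the label $\omega(\sigma)z_0$ if $E$ acts through $\sigma$ on the $x$-eigenline. For $h\in H(K)$, the cocycle $t\cup\beta-e$ is global, so
$$\prod_v\Delta_{\varepsilon,v}(h,\lambda_h)=1.\tag{8}$$

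For almost all $v$ we have $\Delta_{\varepsilon,v}=\Delta^{\rm st}$, relative to a fixed order of $A$. Indeed, by Lemma 1(c) their ratio is given by the invariant of a cocycle $\alpha\cup nw+\delta\cup\partial w-e$. For almost all $v$, these cochains can be taken to be unramified and unit-valued, and the invariant is then zero.

**Step 4: the trace formulas.** Let $S$ be a large finite set of places. For $v\in S$, take a test function $f_v$ with regular support. Choose $f_v^H$ with $G$-regular support such that
$$|D_H(h)|^{1/2}O_h(f_v^H)=\Delta_{\varepsilon,v}(h,\lambda_h)\,|D_G(h)|^{1/2}\int_{G_v/G_{v,h}}f_v(yhy^{-1})\,\omega(y)\,dy .$$
This is possible because the right side is a smooth class function on $H_v$, with $G$-regular support that is compact modulo conjugation. For $v\notin S$, take $f_v$ spherical and $f_v^H$ its Satake transfer. The same identity holds by the fundamental lemma.

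Let $J_s$ be multiplication by $\omega^{-1}$ on $L^2(G(K)\mathbb R_{>0}\backslash G(\mathbb A))$. It is an $\omega$-operator for the regular representation $R_G$. This quotient and its analogue for $H$ are compact.

A regular class $g$ contributes to $\operatorname{tr}R_G(f)J_s$ only if $\omega$ is trivial on its adelic centralizer, that is, only if $E$ embeds in $K[g]$. By Skolem–Noether, such a class meets $H(K)$ in exactly $a$ classes, with the same centralizers. Hence (8) gives
$$\operatorname{tr}R_G(f)J_s=a^{-1}\operatorname{tr}R_H(f^H).$$

Separate the Hecke eigenvalues of $\Pi$ outside $S$ by linear independence. On the left only $\Pi_G$ remains. By the Jacquet–Shalika classification, on the right only the transfers of the $a$ distinct Galois conjugates of $\tau$ remain.

The $G$-regular classes in $H_v$ correspond bijectively to the pairs consisting of a regular class in $G_v$ and a labelling occurring in (1). So Weyl's integration formula and (Q1) give
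$$\operatorname{tr}\tau_{H,v}(f_v^H)=\mathrm{sgn}(H_v)\int_{G_v}f_v\,|D_G|^{-1/2}\Phi_{s,\varepsilon,v}.$$
Replacing $\tau$ by a Galois conjugate multiplies this by $\chi_{G_v}(z)$, for some $z\in\mu_a$ independent of $v$. The products over $v$ of $\chi_{G_v}(z)$, of $\mathrm{sgn}(H_v)$ and of $\mathrm{sgn}(G_v)$ are all $1$. Taking unit elements outside $S$, we obtain
$$\operatorname{tr}\Pi_G(f)J_s=\prod_{v\in S}\mathrm{sgn}(G_v)\int_{G_v}f_v\,|D_G|^{-1/2}\Phi_{s,\varepsilon,v}.$$

On $\Pi_G$, the operator $J_s$ is a tensor product of local $\omega_v$-operators. Their twisted characters are nonzero on the regular set. Thus every $I_v(s,\varepsilon)$ exists, and
$$\bigotimes_vI_v(s,\varepsilon)=c(s)J_s,\qquad c(s)=\prod_vc_n(\omega_{s,v},\psi_v).$$
At complex places, $I_v$ and $c_n$ are $1$.

Now $J_sJ_{s'}=J_{ss'}$, and the $I_v$ are multiplicative at split places by §4. Therefore
$$\prod_i\kappa_i(s,s')=c(s)c(s')/c(ss'),$$
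which is independent of $(k_i)$. ∎

## 6. Proposition 3 in characteristic zero

We may assume $n\ge2$. Write $n=Nr$. Let $\Sigma_N$ be the Heisenberg group: the central extension of $(\mathbb Z/N)^2$ by $\mathbb C^\times$ with nondegenerate commutator pairing.

**Proposition 6.** *Over a suitable $p$-adic field there is an irreducible $n$-dimensional $\Sigma_N$-parameter for which $\kappa=1$ on the division algebra of invariant $1/n$.*

*Proof.* Choose a prime $p\equiv1\pmod{4n^2}$ and put $q=p^{2n}$. Let $F=\mathbb Q_p(\zeta,\varpi)$, where $\zeta$ has order $q-1$ and $\varpi^{q-1}=p$. Every element of $\mathbb Q_p^\times$ is a $2n$-th power in $F$. Put
$$\eta=\zeta^{(q-1)/2n}\in\mathbb Q_p,\qquad\gamma_1=\zeta^{1/n},\qquad\gamma_2=\varpi^{1/n},\qquad\gamma_3=\eta^{n-1}\gamma_1\gamma_2 .$$
The algebra $A$ has generators $g_1,g_2$ with
$$g_1^n=\zeta,\qquad g_2^n=\varpi,\qquad g_2g_1g_2^{-1}=g_1^q=\eta^2g_1.$$
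Put $g_3=g_1g_2$. The eigenvalues of $g_i$ are the $\eta^{2j}\gamma_i$, and $|D_G(g_i)|=1$.

**Step 1: transfer factors.** The extension $F(\gamma_1^{1/2},\gamma_2^{1/2})/F$ has Galois group $(\mathbb Z/2n)^2$. For $i=1,2$, let $\sigma_i$ multiply $\gamma_i^{1/2}$ by $\eta$ and fix the other square root.

Split $A$ by $g_i=\gamma_iZ_i$, where $Z_i\in\mathrm{GL}_n(\mathbb Q_p)$ satisfy $Z_i^n=1$ and
$$Z_2Z_1=\eta^2Z_1Z_2=\eta^{n+1}Z_3 .$$
For $\sigma$ above $\sigma_1^j\sigma_2^k$, take $\rho_\sigma=Z_2^{-j}Z_1^k\sigma$. Take $\xi_i=\gamma_i^{-(n-1)/2}\xi_i^0$, where $\xi_i^0\in\mathbb Q_p^n$ and $\det(\xi_i^0,\dots,Z_i^{n-1}\xi_i^0)=1$. The cochains $t_i$ then have coordinates in $\mathbb Q_p^\times$.

Put $\lambda_i=\mathbf e(\ell_i)$, where
$$\ell_i(\eta^{2j}\gamma_i)=\frac1n\Big(j-\frac{n-1}2\Big)\qquad(0\le j<n).$$
For $i=1,2$, choose $\varepsilon_i=(w_i,e_i)$ of the type of $\lambda_i$, with $w_i$ factoring through $(\mathbb Z/2n)^2$ and $w_i(\sigma_j)=\delta_{ij}/n$. Put $\varepsilon_3=\varepsilon_1+\varepsilon_2$. Then $\beta_i(\sigma_j)$ is the indicator function of $\gamma_i$ if $\sigma_j$ moves $\gamma_i$, and is zero otherwise.

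For a 2-cochain $\mathfrak z$, write $[\mathfrak z]=\mathfrak z(\sigma_1,\sigma_2)/\mathfrak z(\sigma_2,\sigma_1)$. The matrix $Z_i$ fixes the $\gamma_i$-eigenline of $g_i$, so
$$[t_1\cup\beta_1]=[t_2\cup\beta_2]=1.$$
Moreover, $[t_3\cup\beta_3]$ is the ratio of $Z_2^{-1}y$ to $Z_1y$ for a nonzero vector $y$ fixed by $Z_3$. This ratio is $\eta^{-n-1}$. So the cocycle
$$\mathfrak z=t_1\cup\beta_1+t_2\cup\beta_2-t_3\cup\beta_3$$
satisfies $[\mathfrak z]=\eta^{n+1}$.

A symmetric $\mathbb Q_p^\times$-valued cocycle on $(\mathbb Z/2n)^2$ becomes a coboundary in $F^\times$, because $\mathbb Q_p^\times\subset F^{\times2n}$. The cocycle $(\sigma_1^j\sigma_2^k,\sigma_1^{j'}\sigma_2^{k'})\mapsto\eta^{jk'}$ has bracket $\eta$. It is the cup product of the unramified character with the Kummer class of $\varpi$, so its invariant is $1/2n$. Hence $\operatorname{inv}\mathfrak z=(n+1)/2n$.

Since $\lambda_i(\gamma_i)=\mathbf e((n+1)/2n)$ for each $i$, the numbers
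$$d_i=\big(\Delta_{\varepsilon_i}(g_i,\lambda_i)/\lambda_i(\gamma_i)\big)^r$$
satisfy $d_1d_2=d_3$. Let $\omega_i$ be the type of $r\varepsilon_i$; it has order $N$. By Lemma 1(b), for every labelling $\lambda$ of $g_i$ of type $\omega_i$,
$$\Delta_{r\varepsilon_i}(g_i,\lambda)=d_i\,\lambda(\gamma_i).\tag{9}$$

**Step 2: the parameter.** Choose $\varpi_0$ with $\varpi_0^{q-1}=\gamma_2$. The field $M=F^{\rm ur}(\varpi_0)$ is abelian over each $F_i=F(\gamma_i)$. Let $x_i\in W_F/\Gamma_M$ be the image of $\mathrm{rec}_{F_i}(\gamma_i)$. On $F^{\rm ur}$, the element $x_1$ is trivial, while $x_2$ and $x_3$ are Frobenius.

Recall tame reciprocity over a field with residue cardinality $q'$ and uniformizer $\varpi'$. On a $(q'-1)$-th root of $\varpi'$, the element $\varpi'$ acts by $-1$, and a Teichmüller unit $y$ acts by $y^{-1}$. We also have
$$\frac{q^n-1}{n(q-1)}\equiv1+\frac{(n-1)(q-1)}2\pmod{n(q-1)}.$$
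It follows that
$$x_1\varpi_0=\frac{\gamma_2}{\gamma_3}\varpi_0,\qquad x_2\varpi_0=-\varpi_0,\qquad x_3\varpi_0=-\frac{\gamma_2}{\gamma_3}\varpi_0 .$$
For the last formula, apply the rule to $\varpi_0(\gamma_3/\gamma_2)^{1/(q-1)}$, whose second factor is a root of unity. Thus
$$x_3=x_1x_2.$$

The element $x_1$ generates the inertia subgroup, of order $n(q-1)$, and $x_2x_1x_2^{-1}=x_1^q$. So $x_1^{q-1}$ is central of order $n$. Let $\phi_0$ be an irreducible unitary representation on which it acts by $\mathbf e(1/N)$. Then $\dim\phi_0=N$ and $\mathbb C^\times\phi_0(W_F)\cong\Sigma_N$.

Our $\Sigma_N$-parameter is $\phi=\phi_0\otimes\mathrm{Sp}_r$. Its operators exist by Proposition 5, applied to $n$ copies of $\phi$.

For $i=1,2$, choose $s_i=z_i\phi_0(x_i)^{-1}$ with determinant $1$ on $V$. Put $s_3=s_2s_1=z_3\phi_0(x_3)^{-1}$, so that $z_3=z_1z_2$. On $F(\gamma_1,\gamma_2)$ we have $x_2=\sigma_1$ and $x_1=\sigma_2^{-1}$. This shows that $\omega_{s_i}=\omega_i$.

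**Step 3: the constants.** Take $\psi=\psi_0\circ\mathrm{Tr}_{F/\mathbb Q_p}$, where $\psi_0$ has conductor $p\mathbb Z_p$. Then $\psi$ has conductor $\mathfrak p_F$. By (5),
$$c_n(\omega)=(-1)^{n-n/a}\qquad\text{for unramified }\omega\text{ of order }a.\tag{10}$$
The automorphism of $F$ fixing $\zeta$ and sending $\varpi$ to $\zeta\varpi$ preserves $\psi$. It carries the Kummer character $\omega_2$ of $\varpi$ to the Kummer character $\omega_3$ of $\zeta\varpi$. So $c_n(\omega_2)=c_n(\omega_3)$.

**Step 4: the operators.** Put $\pi=\pi_\phi$, and let $\mu$ be the group of Teichmüller units of $F[g_1]\cong F_1$. By (Q3), $\pi|_\mu\cong\phi_0\circ\mathrm{rec}_{F_1}$. The group $G/(1+\mathfrak p_A)$ is generated by $\mu$ and $g_2$, and $g_2$ acts on $\mu$ by the $q$-th power. Comparing with $\phi_0$ shows that $\pi(g_i)^{-1}$ is an $\omega_i$-operator. It also shows that $\pi(g_1)^{-1},\pi(g_2)^{-1}$ have the same commutator as $s_1,s_2$.

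Each eigenspace of $s_i$ is a parameter $\theta_z\otimes\mathrm{Sp}_r$. It belongs to a twisted Steinberg representation, whose character on elliptic elements is $(-1)^{r-1}\theta_z\circ\det$. Use the representative $z=\lambda(\gamma_i)$ in (1). Then (9) gives
$$\Phi_{s_i,r\varepsilon_i}(g_i)=(-1)^{r-1}d_i\sum_z z\,\theta_z(x_i)=(-1)^{r-1}d_iNz_i .$$
Therefore
$$I(s_i,r\varepsilon_i)=(-1)^{n-r}c_n(\omega_i)\,d_iz_i\,\pi(g_i)^{-1}.$$
By Steps 1–3, $\kappa(s_2,s_1)=1$. The equality of commutators then gives $\kappa(s_1,s_2)=1$.

Next consider $s_1^j$, and let $a$ be the order of $\omega_1^j$. The coset $g_1^j\mu^N$ has $(q^n-1)/N>n(q^{n/2}-1)$ elements, so it contains a generator $g$ of the field $F[g_1]$. Let $\gamma\in F_1$ correspond to $g$.

The determinant of $\xi_1,g\xi_1,\dots,g^{n-1}\xi_1$ is a ratio of Vandermonde determinants, and is a unit of $F$. Since $\omega_1$ is unramified, Lemma 1 gives $\Delta_{jr\varepsilon_1}(g,\lambda)=d_1^j\lambda(\gamma)$. Apply (Q3) and the Jacquet–Langlands relation to the eigenspaces of $s_1^j$. We get
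$$\Phi_{s_1^j,jr\varepsilon_1}(g)=(-1)^{n/a-1}d_1^j\operatorname{tr}\big(\phi_0(\mathrm{rec}_{F_1}\gamma)s_1^j\big),$$
with the trace taken on the space of $\phi_0$.

The operators $\pi(gg_1^{-j})$ and $\phi_0(\mathrm{rec}_{F_1}(\gamma\gamma_1^{-j}))$ are the same scalar. With (10), this yields
$$I(s_1^j,jr\varepsilon_1)=(d_1z_1)^j\pi(g_1)^{-j}.$$
So $\kappa$ is trivial on the subgroup generated by $s_1$.

**Step 5: symmetry.** Identify $X$ with $(\mathbb Z/N)^2$ using $s_1,s_2$. Central extensions of a finite abelian group by $\mathbb C^\times$ are classified by their commutator pairings. Hence every element of $\mathrm{SL}_2(\mathbb Z/N)$ lifts to an automorphism of $\Sigma_N$.

Let $\phi'$ be $\phi$ with its $\Sigma_N$-action twisted by such a lift. Apply Proposition 5 to $n$ copies of $\phi$ followed by $\phi'$, with the tuples $(1,\dots,1,1,0)$ and $(1,\dots,1,0,1)$. Split places contribute $1$, so $\kappa$ is $\mathrm{SL}_2(\mathbb Z/N)$-invariant.

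By Step 4, $\kappa$ is symmetric, so $\kappa(x,y)=f(x)f(y)/f(x+y)$ for some function $f$. By invariance, $f$ is a homomorphism on every cyclic subgroup, and $\kappa(x,y)=1$ for every basis $(x,y)$ of determinant $1$.

Divide $f$ by a character so that $f(s_1)=f(s_2)=1$. For such bases, the condition $f(x)=f(y)=1$ is preserved by $(x,y)\mapsto(x+y,y)$ and $(x,y)\mapsto(x,x+y)$. These moves generate $\mathrm{SL}_2(\mathbb Z/N)$. So $f=1$ on primitive vectors, and hence everywhere. ∎

*Proof of Proposition 3 in characteristic zero.* Write $X=\mathbb Z/a_1\times\mathbb Z/a_2$. Let the commutator of the generators be $\mathbf e(j/a_0)$, of order $a_0$. Then $N=a_1a_2/a_0$, which divides $n$ by (7). We may choose $j$ prime to $N$.

Send the generators to $(jN/a_1,0)$ and $(0,N/a_2)$. This embeds $X$ in $(\mathbb Z/N)^2$ compatibly with the standard commutator pairing, so it lifts to an embedding $\Sigma\subset\Sigma_N$. The parameter of Proposition 6 is thus also a $\Sigma$-parameter.

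The split case is known, so let $\operatorname{inv}A=k/n$ with $0<k<n$. Apply Proposition 5 to $n$ copies of that parameter followed by the given one. Use the tuples
$$(\underbrace{1,\dots,1}_{n},0)\qquad\text{and}\qquad(\underbrace{1,\dots,1}_{n-k},\underbrace{0,\dots,0}_{k},k).$$
The operators exist. The first product is $1$, and the second is the cocycle $\kappa$ in question. ∎

## 7. Positive characteristic

Let $F=\mathbb F_q((\varpi))$. Let $F_i$ be obtained from the unramified $p$-adic field with residue field $\mathbb F_q$ by adjoining $\varpi_i=p^{1/i}$. Then $\mathfrak o_{F_i}/\varpi_i^i\cong\mathfrak o_F/\varpi^i$.

Write $x_i\to x$ if, after multiplication by a fixed power of the uniformizers, $x_i$ and $x$ are integral and correspond modulo any given power of the uniformizers for large $i$. Bounded sequences have convergent subsequences.

By [De], a finite Galois extension $M/F$ determines, for large $i$, extensions $M_i/F_i$ with the same Galois group. Convergence in the $M_i$ is defined in the same way and is Galois-equivariant. Cyclic presentations give algebras $A_i$ with the Hasse invariant of $A$, and convergence in them is coordinatewise.

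A parameter $\phi$ gives parameters $\phi_i$ with the same image, hence the same group $C_\phi$. Choose compatible additive characters $\psi_i,\psi$ whose conductors are the rings of integers. Other choices of $\psi$ are handled by diagonal conjugation, as in (5).

**Lemma 7.** *The splitting of $A$ and any $\varepsilon\in\mathcal E$ are limits of splittings of $A_i$ and of pairs $\varepsilon_i$. For any such choice and any $g_i\to g$ with $g$ regular,*
$$\Delta_{\varepsilon_i}(g_i,\lambda)=\Delta_\varepsilon(g,\lambda)\qquad\text{for large }i.$$

*Proof.* Choose a finite Galois extension $M$ over which the data are defined. By Hensel's lemma, the germs of convergent sequences in the $M_i$ form a henselian local ring with residue field $M$. So the isomorphism $A\otimes M\cong\mathrm M_n(M)$ lifts. By Skolem–Noether over this ring, the $\rho_\sigma$ lift too.

A sequence of $M_i^\times$-valued cocycles of positive degree that tends to $1$ is eventually the coboundary of a sequence that tends to $1$. To see this, take a convergent sequence of elements of trace $1$. Averaging against it solves the additive cocycle equation with bounded loss of valuation. Successive approximation then solves the multiplicative equation. This lets us correct an arbitrary lift of $e$ so that $(w,e_i)\in\mathcal E_i$.

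Given $g$, enlarge $M$ to contain its eigenvalues. The eigenvalues and $\xi$ lift, which identifies $R_{g_i}$ with $R_g$ and gives $t_i\to t$. Enlarge $M$ again so that $t\cup\beta-e=\mathfrak z+\partial y$, where $\mathfrak z$ is a standard unramified cocycle with values in $\varpi^{\mathbb Z}$. Lift $\mathfrak z$ and $y$. The cocycles $t_i\cup\beta-e_i-\mathfrak z_i-\partial y_i$ tend to $1$, so they are eventually coboundaries. ∎

Let $\phi$ be tempered and relevant, and put $\pi=\pi_\phi$ and $\pi_i=\pi_{\phi_i}$. Put $\Lambda=\mathrm M_m(\mathfrak o_D)$ and $\mathcal K_l=1+\varpi^l\Lambda$, with associated idempotent $p_l$. We use the same symbols over $F_i$.

By (Q5), for each $l$ and large $i$, the Hecke modules $\pi^{\mathcal K_l}$ and $\pi_i^{\mathcal K_l}$ are isomorphic. By Schur's lemma, we can choose these isomorphisms compatibly in $l$. An $\omega$-operator $J$ on $\pi$ therefore determines $\omega_i$-operators $J_i$ on $\pi_i$, compatibly with products.

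**Lemma 8.** *If $g_i\to g$ and $g$ is regular, then $\Theta_{J_i}(g_i)=\Theta_J(g)$ for large $i$.*

*Proof.* Choose $k\geq1$ such that $\pi^{\mathcal K_k}\ne0$, $\omega(\mathcal K_k)=1$, and $\mathcal K_kg\mathcal K_k$ consists of regular elements. Let $i=\infty$ refer to $F$ itself. We claim that there is an $l_0$ such that
$$\operatorname{tr}\big(\pi_i(h)J_i(p_l-p_{l-1})\big)=0\qquad(l>l_0,\quad l_0\le i\le\infty,\quad h\in\mathcal K_kg_i\mathcal K_k).\tag{11}$$

Put $l'=\lceil l/2\rceil$, and assume $l'\ge k$. Let $\Lambda^*$ be the dual lattice of $\Lambda$ for the reduced trace. Then $p_l-p_{l-1}$ is the sum of the idempotents $p_B$ of the characters $1+y\mapsto\psi(\mathrm{Trd}\,By)$ of $\mathcal K_{l'}/\mathcal K_l$. Here $B$ runs over $\varpi^{-l}\Lambda^*\smallsetminus\varpi^{1-l}\Lambda^*$ modulo $\varpi^{-l'}\Lambda^*$.

The operator $J_i$ commutes with $p_B$. So if the trace in (11) is nonzero, then $p_B\pi_i(h)p_B\ne0$ for some $B$. This forces
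$$B-hBh^{-1}\in\varpi^{-l'}(\Lambda^*+h\Lambda^*h^{-1}).\tag{12}$$
Since $\pi_i^{\mathcal K_k}$ generates $\pi_i$, we also have $p_B\pi_i(y)p_k\neq0$ for some $y\in G_i$. We may therefore choose the representative $B$ in $y\varpi^{-k}\Lambda^*y^{-1}$. Its reduced characteristic polynomial is then bounded independently of $i$ and $l$.

If the claim fails, take counterexamples with $i,l\to\infty$. Along a subsequence, $h$ converges to a regular element $h_\infty$, and $\varpi^lB$ converges to a nonzero $B_\infty\in A$. The bound on the characteristic polynomial makes $B_\infty$ nilpotent. By (12) it commutes with $h_\infty$. This is impossible, since the centralizer of $h_\infty$ is an étale algebra.

By (11), the unnormalized twisted character at $g_i$ equals $\operatorname{tr}(p_{l_0}\pi_i(g_i)p_{l_0}J_i)$, also for $i=\infty$. The Hecke algebra isomorphism preserves this trace for large $i$. The absolute values of the discriminants also agree for large $i$. ∎

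Applied to general linear groups over the cyclic extensions of $F$, with $J=\mathrm{id}$, Lemma 8 covers each $\vartheta_{V_z}$ as well. With Lemma 7, this gives
$$\Phi_{s,\varepsilon_i}(g_i)=\Phi_{s,\varepsilon}(g)\qquad\text{for large }i.\tag{13}$$

*Formula (4) over $F$, for tempered $\varphi$.* Let $G$ be split. Normalize the Whittaker functionals of $\pi$ and $\pi_i$ to be $1$ on corresponding essential vectors [JPS]. The functionals on the $\pi_i$ define a $\psi$-equivariant linear map from $\pi$ to the space of germs of complex sequences. By uniqueness of Whittaker functionals, this map is the functional of $\pi$ times the constant germ $1$. So if $J$ fixes the Whittaker functional, then $J_i$ does too for large $i$.

Apply (4) over $F_i$ and Lemma 8 at a point where $\Theta_J\neq0$. This shows that $c_n(\omega_i,\psi_i)$ is eventually constant. Call its value $c_n(\omega,\psi)$; it is independent of $\varphi$. Passing to the limit at each regular $g$ gives (4) over $F$.

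*Proposition 3 over $F$.* Twist the $\Sigma$-parameter to be tempered. Then the $\phi_i$ are $\Sigma$-parameters too. Choose any $\omega_s$-operator $J$ on $\pi$, and write $I(s,\varepsilon_i)=y_iJ_i$ with $y_i\in\mathbb C^\times$. By Lemma 8 and (13), for each regular $g$ and large $i$,
$$y_i\Theta_J(g)=\mathrm{sgn}(G)c_n(\omega_s)\Phi_{s,\varepsilon}(g).$$
Taking $g$ with $\Theta_J(g)\ne0$ shows that $y_i$ is eventually a nonzero constant $y$. Thus $yJ$ satisfies (6).

So $I(s,\varepsilon)$ exists and corresponds to $I(s,\varepsilon_i)$ for large $i$. Lift $\varepsilon+\varepsilon'$ by $\varepsilon_i+\varepsilon_i'$. Multiplicativity over $F_i$ then gives $\kappa=1$ over $F$.

By Lemma 4, Theorem A now holds in every characteristic. ∎

## 8. Proof of Theorem B

(1) The restriction of $\pi_\phi$ to $G^\sharp$ is semisimple of finite length. Its endomorphism algebra has a basis consisting of one $\omega$-operator for each $\omega$ with $\omega\phi\cong\phi$ [HS, Chapter 2; ABPS, §3]. Thus $I$ induces an isomorphism
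$$\mathbb C[\mathcal S_\phi]\big/\big(z-\chi_G(z):z\in\mu_n\big)\ \xrightarrow{\ \sim\ }\ \mathrm{End}_{G^\sharp}(\pi_\phi).$$
This is one of the isomorphisms among which [ABPS, §3] make an arbitrary choice. By uniqueness in Theorem A, it is compatible with twisting and conjugating $\phi$. The resulting map is therefore well defined on conjugacy classes of pairs $(\phi^\sharp,\varrho)$, and is one of the bijections of [ABPS].

(2) For tempered $\phi$ we have $\tilde\pi_\phi=\pi_\phi=\bigoplus_\varrho\varrho\otimes\pi(\phi^\sharp,\varrho)$. Restrict Theorem A to $G^\sharp$. Every component of $C_\phi$ contains a semisimple element, so the orthogonality relations for $\mathcal S_\phi$ recover the character of each $\pi(\phi^\sharp,\varrho)$.

(3) Another normalization multiplies the factors of type $\omega$ by $\omega(h)^{-1}$, for a single $h\in G$. It replaces $I(s)$ by
$$\omega_s(h)^{-1}I(s)=\pi_\phi(h)I(s)\pi_\phi(h)^{-1}.$$

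(4) We must show that $f(\omega\omega')=f(\omega)f(\omega')$. By Theorem A, it suffices to find an irreducible $n$-dimensional $\phi$ with $\phi\cong\omega\phi\cong\omega'\phi$.

Write $X=\langle\omega,\omega'\rangle\cong\mathbb Z/a_1\times\mathbb Z/a_2$ with $a_2\mid a_1\mid n$. Take $\Sigma$ with commutator pairing of order $a_2$, so that $N=a_1$. The representation $Y$ of $W_{F'}$ from §4 is irreducible, because its projective image is that of $\Sigma$.

Twist $Y$ by a character of $F'^\times$ so that the determinants of its $\mathrm{Gal}(F'/F)$-conjugates are distinct. This is possible because the excluded characters lie in finitely many cosets of subgroups of infinite index. Then $\phi=\operatorname{Ind}_{F'}^F Y\otimes\mathrm{Sp}_{n/a_1}$ is irreducible and invariant under $X$. ∎
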